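# KMS states and conformal measures without disintegration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomsen associated a C\*-dynamical system to a holomorphic map and classified its KMS states in terms of Sullivan's conformal measures and summable orbits. We give a short, direct proof. A KMS state is a Radon measure on the groupoid, and one application of dominated convergence determines the structure of its atoms. This replaces Neshveyev's theorem and Renault's disintegration theorem. A single local equation replaces the classification of the isotropy groups.

## 1. The theorem

Let $S$ be a connected Riemann surface with a continuous conformal metric, which we use to measure derivatives. Let $H:S\to S$ be holomorphic and non-constant. Let $X\subseteq S$ be non-empty and locally compact, with no isolated points and with $H^{-1}(X)=X$.

**The groupoid.** A *transfer of degree $k\in\mathbb Z$* is a biholomorphic map $\eta:U\to V$ between open subsets of $S$ such that
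$$H^p=H^q\circ\eta\ \text{ on }U,\qquad\text{for some }p,q\ge0\text{ with }p-q=k.\tag{1}$$
Then $z\in X$ if and only if $\eta(z)\in X$. Relation (1) persists when $p$ and $q$ are both increased by one, so transfers can be composed and inverted.

Let $G$ be the groupoid of triples $(x,k,\eta)$, where $x\in X$ and $\eta$ is the germ at $x$ of a transfer of degree $k$, with
$$r(x,k,\eta)=x,\qquad s(x,k,\eta)=\eta(x),\qquad (x,k,\eta)(\eta(x),l,\theta)=(x,k+l,\theta\circ\eta).$$
Its unit space is $X$. The sets $\{(x,k,\eta):x\in U\cap X\}$, for transfers $\eta:U\to V$ of degree $k$, form a base for its topology. Thomsen uses germs of restrictions to $X$. This gives the same groupoid by the identity theorem, since $X$ has no isolated points.

Write $\Gamma_x$ for the isotropy group at $x$, and put $I=\bigcup_x\Gamma_x$.

**The dynamics.** The reduced algebra $C_r^*(G)$ is the completion of $C_c(G)$, with
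$$(a*b)(v)=\sum_{gh=v}a(g)b(h),\qquad a^*(g)=\overline{a(g^{-1})},$$
in its representations by left convolution on the spaces $\ell^2(s^{-1}(x))$. Restriction to $X$ extends to a conditional expectation $P:C_r^*(G)\to C_0(X)$. The *conformal action* $\gamma_t$ multiplies $a(x,k,\eta)$ by $|\eta'(x)|^{it}$.

Fix a real number $\beta\ne0$, and define a continuous homomorphism $D:G\to(0,\infty)$ by
$$D(x,k,\eta)=|\eta'(x)|^\beta .$$
Every $a\in C_c(G)$ is analytic, and $\gamma_{-i\beta}(a)$ is the pointwise product $Da$. So a state $\omega$ is $\beta$-KMS [BR, §5.3.1] exactly when
$$\omega(b*a)=\omega((Da)*b)\qquad(a,b\in C_c(G)).\tag{2}$$

**The data.** A finite Borel measure $m$ on $X$ is *$\beta$-conformal*, in the sense of Sullivan [Su], if
$$m(H(A))=\int_A|H'|^\beta\,dm$$
whenever $H$ is injective on the Borel set $A\subseteq X$. We write $m\circ P$ for the functional $a\mapsto\int P(a)\,dm$.

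In each $G$-orbit $O$ fix a base point $x$. For $z\in O$ choose $g_z\in G$ with $r(g_z)=x$ and $s(g_z)=z$. The orbit is *consistent* if $D=1$ on $\Gamma_x$. It is *summable* if it is consistent and
$$Z:=\sum_{z\in O}D(g_z)<\infty .$$
Neither property depends on the choices. For a summable orbit and a state $\varphi$ of $C^*(\Gamma_x)$, viewed as a normalised positive definite function on $\Gamma_x$, put
$$\omega_O^\varphi(f)=\frac1Z\sum_{z\in O}D(g_z)\sum_{u\in\Gamma_x}\varphi(u)\,f(g_z^{-1}ug_z)\qquad(f\in C_c(G)).\tag{3}$$

**Theorem** (Thomsen [T, §4, Lemma 5.5 and Theorem 5.6]).

(a) *$G$ is a second countable, locally compact, Hausdorff, étale groupoid with abelian isotropy groups. The orbit of $x$ is consistent if and only if $x$ is either not preperiodic, or preperiodic to a cycle whose multiplier has modulus $0$ or $1$.*

(b) *Suppose $H^n\neq\mathrm{id}$ for all $n\geq1$. Then the $\beta$-KMS states of $\gamma$ on $C_r^*(G)$ are exactly the functionals*
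$$\omega=m\circ P+\sum_O t_O\,\omega_O^{\varphi_O}.\tag{4}$$
*Here $m$ is a non-atomic $\beta$-conformal measure, possibly zero. The sum is over a countable, possibly empty, set of summable orbits, with $t_O>0$ and $m(X)+\sum t_O=1$. The state $\omega$ determines $m$, the orbits, the numbers $t_O$ and the states $\varphi_O$.*

The hypothesis $H^n\ne\mathrm{id}$ is used tacitly in [T]. Nothing is lost by stating it: §5.1 shows that the conclusion of (b) is false for every $H$ of finite order.

## 2. Earlier work, and what is new

Thomsen deduces the theorem from Neshveyev's description of the KMS states of a full groupoid C\*-algebra by measurable fields of states [N1, Theorems 1.1 and 1.3]. That description rests on Renault's disintegration theorem.

The shortest route I know in the literature uses [N1, Corollary 1.4] for the atomic part, together with Thomsen's lemmas on holomorphic maps. It has the same foundation. So do later extensions of Neshveyev's theorem, such as [C], and the recent self-contained treatment [N2]. Arguments without disintegration are known when almost every point has trivial isotropy: see [R, II.5.4] and the remark after [N1, Corollary 1.2]. That assumption excludes the atoms responsible for Thomsen's phase transition.

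The contribution here is the proof, which is simpler in three respects.

1. **No measurable fields.** The states on the isotropy groups are read off from the atoms of one scalar measure on $G$. Direct integrals, disintegration and the full groupoid C\*-algebra do not appear. Uniqueness, proved in [T] by a triple limit, becomes immediate.
2. **No classification of isotropy groups.** Equation (5) below gives both commutativity and the consistency criterion. It replaces the five cases of [T, Proposition 4.4], the further case analysis in [T, Lemma 5.5], and the use of Böttcher's theorem.
3. **No estimates.** The chain rule replaces the $\varepsilon$-partition argument of [T, Lemma 5.2].

Several ideas are borrowed, though all are proved below. Viewing a KMS functional as a measure supported on the isotropy goes back to Renault [R, II.5.4]. The compression to $\ell^2(\Gamma_x)$ appears in [T, Lemma 2.1]. The orbit bookkeeping appears in [T, Lemma 2.3] and [N1, Corollary 1.4], and the extraction of holomorphic roots in [T, Lemmas 4.1 and 5.4].

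Besides textbook complex analysis and measure theory, we use three basic facts (see [Si] for the first two).

- **(F1)** $C_c(G)$ is spanned by functions supported in open bisections, that is, open sets on which $r$ and $s$ are injective. On such functions the C\*-norm is the supremum norm.
- **(F2)** $C_0(X)$ contains an approximate unit of $C_r^*(G)$. So the norm of a positive functional is the total mass of the measure it induces on $X$.
- **(F3)** $C^*(\Gamma)=C_r^*(\Gamma)$ for a discrete abelian group $\Gamma$.

## 3. Three lemmas on transfers

**Lemma 1.** *$G$ is a second countable, locally compact, Hausdorff, étale groupoid. If $H^n\ne\mathrm{id}$ for all $n\ge1$, then $I\setminus X$ is countable.*

*Proof.* Both $r$ and $s$ map each basic open set homeomorphically onto an open subset of $X$. On these sets the groupoid operations are given by composing and inverting transfers. So $G$ is a locally compact étale groupoid.

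Elements with different $(x,k)$ are clearly separated. Two different germs at $x$ have representatives on a common connected domain, and by the identity theorem their germs differ at every point of that domain. So $G$ is Hausdorff.

Let $\mathcal B$ be a countable base of connected open subsets of $S$. Fix $U\in\mathcal B$, integers $p,q\geq0$, and a point $z\in U$ that is not critical for $H^p$. Suppose $\eta$ satisfies (1) on $U$. Then $\eta(z)$ lies in the countable set $H^{-q}(H^p(z))$, and by the chain rule it is not critical for $H^q$. Hence $\eta(z)$ determines $\eta$ near $z$, and therefore on $U$. Thus only countably many pairs $(k,\eta)$ have domain in $\mathcal B$. They give a countable base for $G$.

Each such $\eta$ has only countably many fixed points, unless $\eta=\mathrm{id}_U$. In that case $H^{|k|}$ is the identity on the open set $H^{\min(p,q)}(U)$, hence on $S$. Under the stated hypothesis this forces $k=0$, so the corresponding elements of $G$ are units. ∎

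**Lemma 2.** *Each $\Gamma_x$ is abelian. The orbit of $x$ is inconsistent if and only if $x$ is preperiodic to a cycle whose multiplier has modulus different from $0$ and $1$.*

*Proof.* Let $q,k\ge0$ be such that $y=H^q(x)$ is fixed by $H^k$. Choose coordinates centred at $x$ and $y$ in which $H^q$ is $z\mapsto z^j$. Let $F$ denote $H^k$ in the coordinate at $y$. For a germ $\eta$ fixing $x$, the relation $H^q\circ\eta=H^{q+k}$ reads
$$\eta(z)^j=F(z^j).\tag{5}$$
Every element of $\Gamma_x$ of degree $k\ge0$ arises in this way for some $q$. Comparing coefficients of $z^j$ gives
$$\eta'(x)^j=(H^k)'(y).$$

If $k=0$, then (5) says $(\eta(z)/z)^j=1$, so $\eta$ is linear in this coordinate. Hence the homomorphism
$$\Gamma_x\to\mathbb Z\times\mathbb C^\times,\qquad(x,k,\eta)\mapsto(k,\eta'(x))$$
is injective, and $\Gamma_x$ is abelian.

Suppose $|\eta'(x)|\ne1$ for some element of $\Gamma_x$. After inverting it we may assume $k\ge0$. Then $|(H^k)'(y)|\notin\{0,1\}$. So $k>0$, and $y$ lies on a cycle of the stated kind.

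Conversely, suppose $y=H^q(x)$ lies on such a cycle, of period $k$. Then $F(z^j)/z^j$ is holomorphic and non-zero near $0$. So $\eta(z)=z\,(F(z^j)/z^j)^{1/j}$ is a biholomorphic germ solving (5), and $|\eta'(x)|\ne1$. ∎

Lemmas 1 and 2 prove part (a).

**Lemma 3.** *A finite non-atomic measure $m$ on $X$ is $\beta$-conformal if and only if*
$$\int_X\sum_{s(g)=x}f(g)\,dm(x)=\int_X\sum_{r(g)=x}D(g)f(g)\,dm(x)\qquad(f\in C_c(G)).\tag{6}$$

*Proof.* Call a transfer $\eta:U\to V$ *good* if
$$\int_{V\cap X}\psi\,dm=\int_{U\cap X}(\psi\circ\eta)\,|\eta'|^\beta\,dm\qquad\text{for all Borel }\psi\ge0 .$$
By a partition of unity, (6) can be tested on functions supported in basic open sets. So (6) says that every transfer is good.

Each injective restriction of $H$ to an open subset of $S$ is a transfer. Countably many of these open sets cover $S$ apart from the countable critical set. Countable sets and their images are null. So $\beta$-conformality says that every such restriction of $H$ is good. In particular, (6) implies $\beta$-conformality.

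Conversely, let $m$ be $\beta$-conformal and let $\eta$ satisfy (1). By the chain rule, composites and inverses of good transfers are good. Near any point that is not critical for $H^p$, we have $\eta=H^{-q}\circ H^p$ for a local inverse branch $H^{-q}$. This is a composite of injective restrictions of $H$ and their inverses. So, apart from a countable set, the domain of $\eta$ is covered by countably many open sets on which $\eta$ is good. Hence $\eta$ is good. ∎

## 4. The atoms of a KMS state

By Lemmas 1–3, part (b) is a special case of the following statement.

**Proposition.** *Let $G$ be a second countable, locally compact, Hausdorff, étale groupoid with unit space $X$, and let $D:G\to(0,\infty)$ be a continuous homomorphism. Suppose that the isotropy groups are abelian and that $I\setminus X$ is countable. Then the states of $C_r^*(G)$ satisfying (2) are exactly the functionals (4), with $m$ non-atomic and satisfying (6). The decomposition is unique.*

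*Proof.* **Step 1: the term $m\circ P$.** Let $m$ be a finite measure on $X$. For the positive functional $m\circ P$, identity (2) is literally (6) with $f(g)=a(g)b(g^{-1})$. Every $f\in C_c(G)$ has this form. So $m\circ P$ satisfies (2) if and only if $m$ satisfies (6).

**Step 2: the atomic terms.** Call $w:G\to\mathbb C$ *admissible* if it vanishes off $I$, is positive definite on each $\Gamma_x$, has $\sum_{x\in X}w(x)<\infty$, and satisfies
$$w(g^{-1}ug)=D(g)\,w(u)\qquad(g\in G,\ u\in\Gamma_{r(g)}).\tag{7}$$
For $f\in C_c(G)$ put
$$\omega_w(f)=\sum_gw(g)f(g).$$
The sum converges absolutely, because $|w|\le w(x)$ on $\Gamma_x$ and finitely many bisections cover the support of $f$.

*The functional $\omega_w$ is bounded and positive.* Compressing the representation on $\ell^2(s^{-1}(x))$ to $\ell^2(\Gamma_x)$ sends $f$ to convolution by $f|_{\Gamma_x}$. So restriction extends to a positive contraction $C_r^*(G)\to C_r^*(\Gamma_x)$. By (F3), $f\mapsto\sum_{u\in\Gamma_x}w(u)f(u)$ extends to a positive functional on $C_r^*(G)$, of norm $w(x)$. Summing over $x$ shows that $\omega_w$ extends to a positive functional of norm $\sum_xw(x)$.

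*It satisfies (2).* A product $hg$ lies in $I$ exactly when $gh$ is also defined. In that case (7), with $u=gh$, gives $w(hg)=D(g)w(gh)$. Summing over such pairs,
$$\omega_w(b*a)=\sum a(g)b(h)\,w(hg)=\sum D(g)a(g)b(h)\,w(gh)=\omega_w((Da)*b).$$

*The functionals $\omega_w$ are exactly the sums $\sum t_O\omega_O^{\varphi_O}$ with $\sum t_O<\infty$.* Consider one orbit $O$, with base point $x$. If $w(x)=0$, then $w$ vanishes on $\Gamma_x$, and by (7) on all the isotropy over $O$.

If $w(x)>0$, take $u=x$ in (7). This shows that $D=1$ on $\Gamma_x$ and that $t:=\sum_{z\in O}w(z)$ equals $Zw(x)$. So $O$ is summable. With $\varphi=w|_{\Gamma_x}/w(x)$, we get
$$w(g_z^{-1}ug_z)=tZ^{-1}D(g_z)\varphi(u)\qquad(z\in O,\ u\in\Gamma_x).\tag{8}$$
By (3), the contribution of $O$ to $\omega_w$ is therefore $t\,\omega_O^\varphi$.

Conversely, take a summable orbit $O$, a number $t>0$ and a state $\varphi$. Then (8) defines a function on the isotropy over $O$ that is positive definite on each $\Gamma_z$. It does not depend on the choice of the $g_z$, because $\Gamma_x$ is abelian and $D=1$ on $\Gamma_x$. It satisfies (7): if $r(g)=z$, choose $g_{s(g)}=g_zg$.

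Thus admissible functions correspond bijectively to families $(O,t_O,\varphi_O)$ with $\sum t_O<\infty$. Together with (F2), Steps 1 and 2 show that every functional (4) is a state satisfying (2).

**Step 3: a KMS state is a measure on $I$.** Let $\omega$ be a state satisfying (2). By (F1) and the Riesz representation theorem, there is a unique complex Radon measure $\mu$ on $G$, of finite variation on compact sets, such that
$$\omega(f)=\int f\,d\mu\qquad(f\in C_c(G)).$$
By (F2), $\mu|_X$ is a probability measure.

Each $g\notin I$ has an open neighbourhood $V$ with $r(V)\cap s(V)=\emptyset$. Given $f\in C_c(V)$, choose $e\in C_c(r(V))$ equal to $1$ on $r(\operatorname{supp}f)$. Then $De=e$, $e*f=f$ and $f*e=0$, so (2) gives $\omega(f)=0$. Hence $\mu$ is concentrated on $I$.

Let $m$ be the non-atomic part of $\mu|_X$, and put $w(g)=\mu(\{g\})$. Since $I\setminus X$ is countable,
$$\omega(f)=\int_Xf\,dm+\sum_gw(g)f(g)\qquad(f\in C_c(G)).\tag{9}$$

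**Step 4: the atoms are admissible.** We know that $w$ vanishes off $I$ and that $\sum_xw(x)\le1$.

For $g\in G$ choose functions $e_n^g\in C_c(G)$ with $0\le e_n^g\le1$ and $e_n^g(g)=1$, whose supports decrease to $\{g\}$ inside an open bisection. Their adjoints form such a sequence for $g^{-1}$.

If $gh$ is defined, the functions $e_n^g*e_n^h$ are supported in a fixed compact set. Each convolution sum has at most one non-zero term. So these functions are bounded by $1$ and converge pointwise to $1_{\{gh\}}$. Dominated convergence gives
$$\omega(e_n^g*e_n^h)\to w(gh),\qquad\text{and likewise}\qquad\omega((De_n^g)*e_n^h)\to D(g)w(gh).$$

Apply (2) to $a=e_n^g$ and $b=e_n^h$, where $h=g^{-1}u$. The limit is (7).

For $u_1,\dots,u_N\in\Gamma_x$ and $\lambda_1,\dots,\lambda_N\in\mathbb C$, put $a_n=\sum_i\lambda_ie_n^{u_i}$. Then
$$\sum_{i,j}\overline{\lambda_i}\lambda_j\,w(u_i^{-1}u_j)=\lim_n\omega(a_n^**a_n)\ge0 .$$
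So $w$ is admissible.

**Step 5: conclusion.** By (9) and Step 2, $m\circ P=\omega-\omega_w$ satisfies (2). By Step 1, $m$ satisfies (6). So $\omega$ has the form (4).

In any decomposition (4), $m$ is the non-atomic part of $\mu$, and the admissible function records the atoms of $\mu$. Both are determined by $\omega$. By Step 2, so are the triples $(O,t_O,\varphi_O)$. ∎

This completes the proof of the Theorem.

The parametrisation by pairs $(m,w)$ is affine. So the non-atomic conformal probability measures give a face of the set of KMS states. The extremal states outside this face are the $\omega_O^\varphi$ with $\varphi$ a character. Taking $D=e^{\beta c}$ for a continuous real cocycle $c$, the Proposition also proves Thomsen's abstract decomposition theorem [T, Theorem 2.4].

## 5. Complements

Neither subsection is used in the proof above.

### 5.1. Maps of finite order must be excluded

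Suppose $H^N=\mathrm{id}$ with $N\ge1$. Then $G$ consists of the elements $(x,k):=(x,k,H^k)$, for $x\in X$ and $k\in\mathbb Z$.

Since $X$ contains a Cantor set, it carries a compactly supported non-atomic probability measure $\nu$. By the chain rule, the non-atomic measure
$$m(A)=\sum_{i=0}^{N-1}\int_{H^{-i}(A)}|(H^i)'|^\beta\,d\nu$$
is $\beta$-conformal. Normalise it, and put
$$\omega(f)=\int_X\sum_{l\in N\mathbb Z}f(x,l)\,dm(x).$$

The indicator function of the subgroup $N\mathbb Z\subseteq\Gamma_x$ is positive definite. So, by the compression in Step 2, $\omega$ is an average of states. Identity (2) for $\omega$ is (6) applied to
$$f(x,k)=a(x,k)\sum_{l\in N\mathbb Z}b(H^k(x),l-k).$$
Thus $\omega$ is a KMS state that induces the non-atomic measure $m$ on $X$ but differs from $m\circ P$. It is not of the form (4).

### 5.2. The phase transition for quadratic polynomials

We recover Thomsen's application [T, Theorem 6.2] from the same dynamical input that he uses. Let $R(z)=z^2+c$, and let $X=J$ be its Julia set, with the Euclidean metric. Assume that $0\in J$, which is implicit in [T]. Assume also the Collet–Eckmann condition: $|(R^n)'(c)|\ge C\Lambda^n$ for all $n$, with $C>0$ and $\Lambda>1$.

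Let $\delta$ be the Hausdorff dimension of $J$, and put $B=\bigcup_{n\ge0}R^{-n}(0)$. For positive exponents, Graczyk and Smirnov [GS, Theorems 1, 2, 7 and Corollary 5.1] prove the following.

1. There is exactly one non-atomic conformal probability measure on $J$, and its exponent is $\delta$.
2. Every atom of a conformal measure lies in $B$.
3. The series $\sum_{n\ge0}\sum_{R^n(z)=0}|(R^n)'(z)|^{-\beta}$ converges if and only if $\beta>\delta$.

**Corollary.** *There is no $\beta$-KMS state for $0<\beta<\delta$, and there is exactly one for $\beta=\delta$. For $\beta>\delta$ there is none if $0$ is preperiodic. Otherwise there are exactly two extremal ones, and an automorphism commuting with $\gamma$ interchanges them.*

*Proof.* By the Theorem and fact 1, it remains to find the summable orbits and their isotropy.

The Collet–Eckmann condition shows that $0$ is not periodic. So $R^n$ is locally invertible at each point of $R^{-n}(0)$, and $B$ lies in the $G$-orbit of $0$. Conversely, if a transfer sends $0$ to $z$, then (1) with $p\ge1$ shows that $z$ is critical for $R^q$, so $z\in B$. Thus $B$ is the orbit of $0$.

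Let $O$ be summable. Then $c\notin O$, because $D(c,n,R^n)\to\infty$. Let $\nu$ be the atomic measure that $\omega_O^\varphi$ induces on $J$. It satisfies
$$\nu(\{R(z)\})=|R'(z)|^\beta\,\nu(\{z\})\qquad(z\in J).$$
For $z\ne0$ this is (7), and for $z=0$ both sides vanish. So $\nu$ is conformal, and fact 2 gives $O=B$.

If $0$ is preperiodic, the cycle it reaches is repelling by the Collet–Eckmann condition. Then $B$ is inconsistent.

Otherwise $B$ is consistent, and $Z$ is the series in fact 3. So $B$ is summable exactly when $\beta>\delta$. Every element of $\Gamma_0$ has degree $0$, and (5) with $j=2$ shows that there are only two, namely $z\mapsto\pm z$. The two characters of $\Gamma_0$ give the two extremal states.

Multiplication by the homomorphism $(x,k,\eta)\mapsto\eta'(x)/|\eta'(x)|$ is an automorphism of $C_r^*(G)$ commuting with $\gamma$. This homomorphism takes the value $-1$ on $z\mapsto-z$, so by (3) the automorphism interchanges the two states. ∎
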